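\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Solve}{{\tt Solve}}
\newcommand{\Search}{{\tt Search}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}

\title{Matroid Intersection with Arbitrary Weights in Sublinear Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two matroids on $n$ elements with real weights, we want to find a maximum-weight common independent set in few rounds, making polynomially many oracle queries per round. The classical augmenting path algorithm takes $O(n)$ rounds. Blikstad and Tu achieved $O(n^{2/3}\log (nW))$ rounds of rank queries for integer weights bounded by $W$, but no sublinear bound was known for general weights. We give a deterministic algorithm that finds an exact optimum in $O(n^{0.99})$ rounds of rank queries, or $O(n^{0.995})$ rounds of independence queries, for arbitrary real weights. This separates the problem from submodular function minimization, which needs $\Omega(n/\log n)$ rounds when the function values are unrestricted. Our main tool is a parallel search for approximate market equilibria whose round complexity is logarithmic in the number of candidate prices, however these prices are spaced.
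\end{abstract}

\section{Introduction}
\label{sec:intro}

In the {\em weighted matroid intersection} problem we are given two matroids on the same $n$ elements and a weight for each element. The task is to find a set of maximum weight that is independent in both. Special cases include the assignment problem and optimal arborescences. We ask how much adaptivity is needed to solve the problem exactly.

\paragraph{The Parallel Query Model.}
The algorithm knows the weights and accesses the matroids through an oracle. A {\em rank query} returns the rank of a set, and an {\em independence query} tells whether a set is independent. In each {\em round} the algorithm submits $\poly(n)$ queries, chosen on the basis of the answers from earlier rounds. Computation between rounds is free, and the goal is to minimize the number of rounds. The model goes back to Karp, Upfal and Wigderson~\cite{KUW88}, and it is the model of the lower bounds in \cite{CCK21,CGJS22}.

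\paragraph{Matroid Intersection in Few Rounds.}
An exchange graph can be built in one round, so augmenting path algorithms such as Frank's~\cite{Frank81} take $O(n)$ rounds for any weights. Chakrabarty, Chen and Khanna~\cite{CCK21} proved that $\tilde\Omega(n^{1/3})$ rounds of rank queries are needed even for unit weights, and asked whether a sublinear number of rounds suffices. Blikstad~\cite{Bli22} showed that it does for unit weights. Blikstad and Tu~\cite{BT24} improved his bounds and extended them to integer weights of absolute value at most $W$. They use $O(n^{2/3}\log(nW))$ rounds of rank queries or $O(n^{5/6}\log(nW))$ rounds of independence queries.

These bounds are no longer sublinear once the weights have $n^{1/3}$ bits. For general weights, and even for the weights $2,4,\dots,2^n$ of a lexicographic objective, the best bound we know of has remained $O(n)$. There is some reason to suspect that this is tight. Chakrabarty, Graur, Jiang and Sidford~\cite{CGJS22} used geometrically decreasing scales to prove that the closely related problem of submodular function minimization needs $\Omega(n/\log n)$ rounds.

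\paragraph{Our Contributions.}
We show that a sublinear number of rounds suffices for all weights.
\begin{enumerate}
\item Weighted matroid intersection with arbitrary real weights can be solved exactly and deterministically in $O(n^{92/93}\log^5 n)$ rounds of rank queries. Thus it needs polynomially fewer rounds than submodular function minimization. See Theorem~\ref{thm:main}.
\item With independence queries, $O(n^{185/186}\log^5 n)$ rounds suffice. See Corollary~\ref{cor:ind}.
\item We give a search procedure for markets with substitutable goods. Suppose that a sufficiently accurate equilibrium takes its prices from a known finite set $\Lambda$. We locate approximate equilibria in a number of rounds that is logarithmic in $|\Lambda|$ and polynomial in the inverse accuracy. The bound depends neither on the number of goods nor on the magnitudes of the prices. See Theorem~\ref{thm:search}.
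\end{enumerate}
We have not optimized the exponents, and a polynomial gap to the $\tilde\Omega(n^{1/3})$ lower bound remains. Our algorithm performs superpolynomial computation between rounds, so the results concern adaptivity and do not give a PRAM algorithm.

\paragraph{Why Are Large Weights Difficult?}
The known sublinear algorithms compute an approximate solution and finish with a few augmentations. With weights they do this once for each bit. An instance may have $\Omega(n)$ widely separated scales, each deciding the status of a single element, and the correct decision at one scale depends on the decisions at all higher scales. A good approximation of the objective value says nothing about the low scales. To beat $n$ rounds we must work on many scales at once, and we need a measure of progress that ignores magnitudes.

\paragraph{Related Work.}
A base of a single matroid can be found in $O(\sqrt n)$ rounds of independence queries~\cite{KUW88}; Khanna, Putterman and Song~\cite{KPS26} recently obtained $\tilde O(n^{3/7})$. For weighted matroid intersection, recent papers reduce the total number of queries of exact algorithms~\cite{EN26} and approximate algorithms~\cite{HK26,Ter26}. Sublinear parallel time with no dependence on magnitudes has also been studied for stable matching~\cite{FMP00} and for nearly work-efficient shortest paths~\cite{KNS25}.

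We use several known ideas. Prices that split the weights between the two matroids come from Frank~\cite{Frank81}. Combining an auction with a few augmentations follows \cite{FZ95,SI95,BT24}, and the substitutes property is that of Kelso and Crawford~\cite{KC82}. Our search is a multiplicative weights method~\cite{AHK12} with an implicitly defined update, in the spirit of the prox-method~\cite{Nem04}. Lemma~\ref{lem:ldd} is the usual region growing argument~\cite{LR99}, charged to the smaller side as in decremental low-diameter decompositions~\cite{BPW20}.

\paragraph{Notations and Conventions.}
We write $n$ for the size of the input and $m$ for the size of a subproblem, and we assume that $n$ is large. For a vector $u$ and a set $S$ we put $u(S)=\sum_{e\in S}u_e$, and $\one_S$ is the indicator vector of $S$. Inequalities, floors and additions of scalars apply to vectors coordinatewise. A {\em box} is a set $[a,b]=\{p: a\le p\le b\}$ with $a\le b$. Logarithms are to base $2$, and $\sgn(0)=0$. The standard results that we use are stated in Appendix~\ref{sec:tools}.

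\paragraph{Roadmap.}
Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:alg} presents the algorithm, assuming a lemma that compares prices with thresholds. Section~\ref{sec:search} develops the equilibrium search, and Section~\ref{sec:signs} uses it to prove that lemma.

\section{Technical Overview}
\label{sec:overview}

It is enough to find a maximum-weight common base. Given a {\em price vector} $p$, let $X$ be a maximum base of the first matroid for the weights $w-p$, and let $Y$ be a maximum base of the second for the weights $p$. If $X=Y$, then $X$ is optimal. Otherwise $|X\setminus Y|$ augmentations lead to an optimum, whatever the weights are. We measure all errors by this {\em imbalance}.

\paragraph{Stage 1: From Comparisons to an Optimum.}
Suppose that we can compare the coordinates of some nearly balanced price vector with thresholds of our choice. Splitting each matroid at a threshold turns it into a direct sum of smaller blocks, much as in quicksort. We choose one threshold per block by an $\ell_1$ regression. Then either many elements move to much smaller blocks, or most prices are determined exactly, or there is a sparse cut along which the problem falls into two independent parts. The recursion has small depth, and the few elements that it sets aside are repaired by augmentations.

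\paragraph{Stage 2: Searching without Magnitudes.}
To make the comparisons we keep, for each element, a distribution over a finite set $\Lambda$ of candidate prices. An ascending auction builds a chain of price vectors in the space of quantiles. The excess demand at each point of the chain approximately equals the difference between the adjacent spacings. If the spacings are uneven, they give a reweighting that increases the probability of every sufficiently accurate equilibrium. This can happen only a number of times proportional to $\log|\Lambda|$. If the spacings are almost even, the excess demands cancel along the chain, and many narrow boxes must contain approximate equilibria.

\paragraph{Stage 3: Few Candidate Prices.}
An exact equilibrium price may be a sum of $\Omega(n)$ weights, which would make $\log|\Lambda|$ linear in $n$. We show that, after a few elements are sacrificed, the prices can be replaced by much shorter sums without changing any comparison made by the greedy algorithm. The proof uses one low-diameter decomposition that is valid at all scales.

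\section{A Sublinear-Round Algorithm}
\label{sec:alg}

This section derives our main theorem from Lemma~\ref{lem:sign} below.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given two matroids on $n$ elements and weights $w\in\RR^n$, finds a maximum-weight common independent set in $O(n^{92/93}\log^5 n)$ rounds of $\poly(n)$ rank queries.
\end{theorem}

\subsection{Preparation}
\label{sec:prep}

We may assume that $w$ is an integer vector with entries of absolute value at most $W=n!$. To see this, consider the system that requires $z\cdot w'\ge1$ if $z\cdot w>0$ and $z\cdot w'=0$ if $z\cdot w=0$, for all $z\in\{0,\pm1\}^n$. It is feasible, so by Cramer's rule it has an integer solution of this size. That solution has the same optimal sets as $w$ (cf.~\cite{FT87}).

We first compute the maximum size of a common independent set (Fact~\ref{fact:BT}). For every $k$ up to this size, in parallel, we truncate both matroids to rank $k$ and look for a maximum-weight common base. From now on the truncated matroids are regarded as the input.

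An {\em instance} $I=(E,M_1,M_2)$ consists of two matroids of equal rank on a subset $E$ of the elements. It is {\em feasible} if they have a common base. In every instance that arises, $M_i$ is a direct sum of minors of the $i$-th input matroid. A rank query to $M_i$ therefore costs $O(n)$ parallel queries to the input. The greedy base for a given order of $E$ can be read from the ranks of the prefixes in one round.

\begin{definition}[States and Balanced Prices]
A {\em state} is a triple $(p,X,Y)$, where $p\in\RR^E$, $X$ is a $(w-p)$-maximum base of $M_1$, and $Y$ is a $p$-maximum base of $M_2$. Its {\em excess} is $\one_X-\one_Y$ and its {\em imbalance} is $|X\setminus Y|$. A state of imbalance $0$ is a {\em solution}.

Let $\D(p)$ be the convex hull of the excesses of all states with price vector $p$. We call $p$ {\em $\Delta$-balanced} if $\norm{u}\le\Delta$ for some $u\in\D(p)$.
\end{definition}

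In a solution, $X$ maximizes both $w-p$ and $p$ over the common bases, so it maximizes $w$. The next lemma describes how maximum bases respond to changes of the weights.

\begin{lemma}
\label{lem:greedy}
Let $a,a'$ be weight vectors on a matroid, and let $X$ be an $a$-maximum base.
\begin{enumerate}
\item Moving one element $e$ later in an order either leaves the greedy base unchanged or replaces $e$ by another element.
\item If $X'$ is an $a'$-maximum base and $S=\{e: a'_e-a_e\ge\theta\}$, then $|X'\cap S|\ge|X\cap S|$.
\item Suppose that $a_e\ge a_f$ implies $a'_e\ge a'_f$ for all $e,f$ outside a set $R$. Then an $a'$-maximum base $X'$ with $|X\setminus X'|\le|R|$ can be found in one round.
\end{enumerate}
\end{lemma}

\begin{proof}
Swap $e$ with the element $f$ that immediately follows it. Only the membership of $e$ and $f$ in the greedy base can change, and $e$ cannot enter. So the base is unchanged or $f$ replaces $e$. Repeating this proves Item 1.

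The base $X$ is greedy for the order that sorts by decreasing $a$ and breaks ties in favor of $X$. For Item 2, take the analogous order for $X'$. If $e\in S$ precedes $f\notin S$ in the first order, then $a'_e>a'_f$, so $e$ also precedes $f$ in the second. Pass from the first order to the second by adjacent swaps of pairs on which they disagree. No such swap replaces an element of $S$ by an element outside $S$.

For Item 3, the order for $X$ is already sorted by $a'$ outside $R$. Reinsert the elements of $R$ one at a time in sorted position, and apply Item 1 to each move.
\end{proof}

Applying Item 2 to both matroids and averaging, we obtain, for every real $\theta$,
\begin{equation}
\label{eq:compare}
u'(S)\le u(S)\qquad\text{if } u\in\D(p),\ u'\in\D(p'),\ S=\{e:p'_e-p_e\ge\theta\}.
\end{equation}

We need three auxiliary routines. They are proved in Section~\ref{sec:aux}.

\begin{lemma}[Rounding]
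\label{lem:round}
Suppose that $p$ is $\Delta$-balanced. Without knowing $p$, we can find bases $X$ of $M_1$ and $Y$ of $M_2$ with $|X\setminus Y|\le\Delta$ in $O(n^{2/3})$ rounds. If $p$ is known, we can also ensure that $(p,X,Y)$ is a state.
\end{lemma}

\begin{lemma}[Repair]
\label{lem:repair}
In a feasible instance, a state of imbalance $\Delta_0$ can be turned into a solution in $\Delta_0$ rounds.
\end{lemma}

\begin{lemma}[Steering]
\label{lem:steer}
Let $\Bx$ be a known box, possibly unbounded, that contains a $\Delta$-balanced vector. From a state of imbalance $\Delta_0$ we can reach, in at most $\Delta_0+\Delta+1$ rounds, a state with price vector in $\Bx$ and imbalance at most $2\Delta_0+\Delta$. The instance need not be feasible.
\end{lemma}

\subsection{The Recursion}
\label{sec:recursion}

A {\em port} is a pair $(e,i)\in E\times\{1,2\}$. The following lemma is the heart of the algorithm. We prove it in Sections~\ref{sec:search} and~\ref{sec:signs}.

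\begin{lemma}[Comparing Prices with Thresholds]
\label{lem:sign}
Let $L\ge3200$ be an integer, and let $I$ be a feasible instance with $m\ge16L^6$ elements. Suppose that each port has an integer threshold $t_{e,i}$ with $\poly(n)$ bits. In $O(L^{30}\log^4n)$ rounds we can compute signs $s_{e,i}\in\{-1,0,1\}$ such that:
\begin{enumerate}
\item some $(2000m/L)$-balanced vector $p$, called the {\em witness}, satisfies $s_{e,i}=\sgn(p_e-t_{e,i})$ for all ports;
\item each of the signs $1$ and $-1$ occurs on at most $5m/4$ of the $2m$ ports.
\end{enumerate}
\end{lemma}

The witness is only known to exist, and the algorithm does not compute it. Set
\[
\gamma=n^{-1/93},\qquad L=\lceil\gamma^{-3}\rceil,\qquad \Delta=2000n/L=O(\gamma^3n).
\]

\paragraph{Blocks and Thresholds.}
Each instance comes with two partitions of $E$ into {\em blocks}, such that $M_i$ is the direct sum of its restrictions to the blocks of the $i$-th partition. Initially each partition has one block. The {\em block of the port} $(e,1)$ is the block $A(e)$ of the first partition that contains $e$. The block $B(e)$ of $(e,2)$ is defined likewise from the second partition. Choose integers $\alpha_A,\beta_B$, one for each block, such that the thresholds
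\begin{equation}
\label{eq:regress}
t_{e,1}=w_e-\alpha_{A(e)},\quad t_{e,2}=\beta_{B(e)}\qquad\text{minimize}\qquad \sum_{e\in E}|t_{e,1}-t_{e,2}|.
\end{equation}
The minimum is at most $nW$. Regard each $e$ as an edge joining $A(e)$ and $B(e)$. In each connected component we may add a constant to all $\alpha$ and subtract it from all $\beta$, so as to make one of them zero. All thresholds are then $O(n^2W)$ in absolute value.

\paragraph{The Refined Instance.}
Given the signs from Lemma~\ref{lem:sign}, split each block into parts $P_1,P_2,P_3$ according to the signs of its ports. Use the order $-1,0,1$ for $M_1$ and the order $1,0,-1$ for $M_2$. Replace the matroid $M$ on the block by
\[
M|P_1\ \oplus\ (M/P_1)|P_2\ \oplus\ M/(P_1\cup P_2).
\]
This gives an instance $I'=(E,M_1',M_2')$, not necessarily feasible, whose blocks are the nonempty parts. Let $\Bx$ be the box of all $p$ with $\sgn(p_e-t_{e,i})\in\{0,s_{e,i}\}$ for every port.

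\begin{lemma}
\label{lem:refine}
The witness lies in $\Bx$ and is $\Delta$-balanced for $I'$. Every state of $I'$ with price vector in $\Bx$ is a state of $I$.
\end{lemma}

\begin{proof}
The bases of $M_i'$ are the bases of $M_i$ that contain a base of $P_1$ and a base of $P_1\cup P_2$ in every block. At the witness, the relevant weights ($w-p$ or $p$) strictly decrease from one part of a block to the next. Hence every maximum base of $M_i$ is a base of $M_i'$, which proves the first claim. At any $p\in\Bx$ these weights weakly decrease, so some maximum base of $M_i$ is a base of $M_i'$. The two maxima are then equal, which proves the second claim.
\end{proof}

{\em Label} each block of $I$ with the most frequent sign among its ports. A port {\em dissents} if its sign differs from the label of its block. Let $U$ be the set of elements with a dissenting port. For $\sigma\in\{-1,1\}$, let $E_1$, $C$ and $E_2$ be the sets of elements that have two, one and no blocks labeled $\sigma$, respectively. No block meets both $E_1$ and $E_2$.

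\begin{lemma}
\label{lem:cut}
Suppose that more than $8\gamma n$ elements have a port with nonzero sign, and that $|U|<\gamma^2n$. Let $\sigma$ be the more frequent nonzero sign. Then $|C|\le2\gamma^2n$ and $|E_1|,|E_2|\le m-\gamma n$.
\end{lemma}

\begin{proof}
By symmetry let $\sigma=1$. Raise by $1$ the thresholds in all blocks labeled $1$. For $e\in C\setminus U$, the raised threshold was below the witness price $p_e$, and the other threshold is at least $p_e$. Since thresholds are integers, the term of $e$ in \eqref{eq:regress} decreases by $1$. The terms for $C\cap U$ increase by at most $1$, and all other terms are unchanged. Minimality gives $|C\setminus U|\le|U|$, so $|C\cup U|\le2\gamma^2n$.

An element outside $C\cup U$ has two ports of sign $\sigma$ if it lies in $E_1$, and none otherwise. The number of ports of sign $\sigma$ is more than $4\gamma n$ and at most $5m/4$. Using $m>8\gamma n$, we get
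\[
\gamma n\ \le\ 2\gamma n-2\gamma^2n\ \le\ |E_1|\ \le\ 5m/8+\gamma^2n\ \le\ m-\gamma n .
\]
Finally, $|E_2|\le m-|E_1|$.
\end{proof}

\begin{framed}
\noindent{\bf Algorithm 1:} \Solve$(I)$. {\em Input:} a feasible instance with $m$ elements. {\em Output:} a solution.
\begin{enumerate}
\item If $m\le8\gamma n$, compute any state, repair it, and return the result.
\item Choose thresholds by \eqref{eq:regress}, and compute signs by Lemma~\ref{lem:sign}.
\item If at most $8\gamma n$ elements have a port with nonzero sign, apply Lemma~\ref{lem:round} to the price vector $(t_{e,2})_{e\in E}$, repair the resulting state, and return the result.
\item Form $I'$. By Lemma~\ref{lem:round}, find bases $X$ of $M_1'$ and $Y$ of $M_2'$ with $|X\setminus Y|\le\Delta$.
\item If $|U|\ge\gamma^2n$, the call is {\em refining}; put $R=X\triangle Y$. Otherwise the call is {\em splitting}; take $C,E_1,E_2$ from Lemma~\ref{lem:cut} and put $R=(X\triangle Y)\cup C$.
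\item In $M_1'$ contract $R\cap X$ and delete $R\setminus X$. In $M_2'$ contract $R\cap Y$ and delete $R\setminus Y$. Call the result $I''$; its blocks are those of $I'$ with $R$ removed.
\item In a refining call, solve $I''$ recursively. In a splitting call, solve its restrictions to $E_1\setminus R$ and $E_2\setminus R$ recursively and in parallel, and combine the two solutions.
\item Extend the solution of $I''$ to a state of $I'$. Steer this state into $\Bx$, repair it in $I$, and return the result.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the steps and count their rounds. In Step 2 we have $m>8\gamma n\ge16L^6$, so Lemma~\ref{lem:sign} applies. The vector in Step 3 differs from the witness in at most $8\gamma n$ coordinates. By Item 3 of Lemma~\ref{lem:greedy}, it is $(\Delta+32\gamma n)$-balanced. Thus Steps 1 and 3 take $O(\gamma n)$ rounds.

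Step 4 is justified by Lemma~\ref{lem:refine}. The instance $I''$ has the common base $X\setminus R=Y\setminus R$. In a splitting call, both of its matroids are direct sums over $E_1\setminus R$ and $E_2\setminus R$. So the two restrictions are feasible, and their solutions combine into a solution of $I''$.

For Step 8, let $(p'',X'',X'')$ be the solution of $I''$, and extend $p''$ to $R$ arbitrarily. The set $X''\cup(R\cap X)$ is a maximum base of $M_1'$ for the weights that equal $w-p''$ outside $R$, are very large on $R\cap X$, and are very negative on $R\setminus X$. By Item 3 of Lemma~\ref{lem:greedy}, at most $|R|$ exchanges turn it into a $(w-p'')$-maximum base. Treating $M_2'$ in the same way gives a state of $I'$ of imbalance at most $3|R|$. Lemmas~\ref{lem:steer} and~\ref{lem:refine} turn this into a state of $I$ of imbalance $O(|R|+\Delta)$, and Lemma~\ref{lem:repair} turns that into a solution. Hence Step 8 takes $O(\gamma^3n)$ rounds in a refining call and $O(\gamma^2n)$ rounds in a splitting call.

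Now consider a path in the recursion tree. By Lemma~\ref{lem:cut}, it contains at most $1/\gamma$ splitting calls. To count the refining calls, sum over all ports the logarithm of the size of the port's block. This sum is nonnegative, starts at $2n\log n$, and never increases. The block of a dissenting port shrinks by at least half, so each refining call lowers the sum by at least $\gamma^2n$. There are therefore $O(\gamma^{-2}\log n)$ calls on the path, and the total number of rounds is
\begin{equation}
\label{eq:total}
O(\gamma^{-2}\log n)\cdot\big(\gamma^{-90}\log^4n+n^{2/3}+\gamma^3n\big)+O(\gamma^{-1}\cdot\gamma^2n)+O(\gamma n)=O(n^{92/93}\log^5n).
\end{equation}
Calls that query at the same time have disjoint ground sets, so each round has $\poly(n)$ queries.
\end{proof}

\begin{corollary}
\label{cor:ind}
The same problem can be solved deterministically in $O(n^{185/186}\log^5n)$ rounds of $\poly(n)$ independence queries.
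\end{corollary}

\begin{proof}
By Fact~\ref{fact:KUW}, a round of rank queries can be simulated in $O(\sqrt n)$ rounds. Whenever we form a direct sum of minors, we spend $O(\sqrt n)$ rounds to find bases of the contracted sets. An independence query to the new matroid then costs $O(n)$ parallel independence queries to the input. Lemma~\ref{lem:round} now takes $O(n^{5/6})$ rounds by Fact~\ref{fact:BT}. Lemmas~\ref{lem:repair} and~\ref{lem:steer} use only independence queries, as their proofs show. So \eqref{eq:total} becomes
$O(\gamma^{-92}\sqrt n\log^5n+\gamma^{-2}n^{5/6}\log n+\gamma n\log n)$. Take $\gamma=n^{-1/186}$.
\end{proof}

\subsection{Auxiliary Algorithms}
\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
There are convex combinations $x$ and $y$ of maximum bases of $M_1$ and $M_2$ with $\norm{x-y}\le\Delta$. Their coordinatewise minimum lies in both independence polytopes, and its sum is at least the rank minus $\Delta/2$. By Fact~\ref{fact:edmonds}, some common independent set is at least this large. Find a largest one by Fact~\ref{fact:BT}, and extend it to a base of each matroid. If $p$ is known, apply the same argument to the two matroids formed by the maximum bases (Fact~\ref{fact:max}).
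\end{proof}

The other two routines use the {\em exchange graph} of a state $(p,X,Y)$. It has an arc $e\to f$ of length $(w-p)_e-(w-p)_f$ whenever $e\in X$, $f\notin X$ and $X-e+f$ is a base of $M_1$. It has an arc $e\to f$ of length $p_f-p_e$ whenever $e\notin Y$, $f\in Y$ and $Y+e-f$ is a base of $M_2$. The arcs do not depend on $p$, and one round of independence queries finds them.

By Fact~\ref{fact:max}, the triple remains a state under a change of $p$ exactly when all lengths remain nonnegative. Raising $p$ uniformly on a set $T$ shortens only the arcs that leave $T$. Call an arc {\em tight} if its length is zero.

If there is a tight path from $e$ to $f\ne e$, then we can {\em push from $e$ to $f$}: we pass to a state with the same prices whose excess is changed by $\one_{\{f\}}-\one_{\{e\}}$. To do so, take a tight path with the fewest arcs and perform all its exchanges. The path has no tight shortcuts. So Fact~\ref{fact:exchange}, applied to the matroids of maximum bases, shows that the new sets are maximum bases.

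\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Suppose that $X\ne Y$, and query the exchange graph. Let $T$ be the set reachable from $X\setminus Y$ by tight arcs. While $T$ misses $Y\setminus X$, raise $p$ on $T$ until an arc leaving $T$ becomes tight, and enlarge $T$. Such an arc must appear. Indeed, raising $p$ lowers $(w-p)(X)+p(Y)$ at rate $|X\setminus Y|$, and in a state this quantity is at least the weight of any common base. When $T$ meets $Y\setminus X$, a push reduces the imbalance by one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
Let $\Bx=[a,b]$, and let $d_0$ be the initial excess. We maintain a number $\lambda\ge0$ and a state with $a-\lambda\le p\le b$ and excess $d_0+g^+-g^-$. Here $g^+$ and $g^-$ are nonnegative vectors with the same sum $k$. We require $p_e=b_e$ on the support of $g^+$, and $p_e=a_e-\lambda$ on the support of $g^-$. To start, lower all prices by a common constant, take $\lambda$ large, and put $k=0$.

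In each round, query the exchange graph. Keeping $X,Y,g^+,g^-$ fixed, choose $p$ and $\lambda$ to minimize $\lambda$ subject to the conditions above. This is a linear program. Stop if $\lambda=0$. Otherwise let $T$ be the set reachable by tight arcs from $\{e:p_e=a_e-\lambda\}$. Some $f\in T$ has $p_f=b_f$, since otherwise we could raise $p$ on $T$ and lower $\lambda$ by the same small amount. Push to $f$ from an element $e$ with $p_e=a_e-\lambda$, and increase $g^-_e$, $g^+_f$ and $k$ by one.

It remains to bound $k$. Take $\bar p\in\Bx$ and $u\in\D(\bar p)$ with $\norm u\le\Delta$. Whenever $\lambda>0$, the set $S=\{e:p_e\ge\bar p_e\}$ contains the support of $g^+$ and misses that of $g^-$. By \eqref{eq:compare} we have $d_0(S)+k\le u(S)$, so $k\le\Delta_0+\Delta$. The final imbalance is at most $\Delta_0+k$.
\end{proof}

\section{Searching for Approximate Equilibria}
\label{sec:search}

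This section does not refer to matroids. We think of $F(p)$ as the excess demand for $m$ goods at prices $p$, and we write $F_S(p)=\sum_{e\in S}F_e(p)$.

\begin{definition}[Substitutes Map]
A map $F$ from $\RR^m$ or $\ZZ^m$ to $[-1,1]^m$ is a {\em substitutes map} if raising a single coordinate $p_e$ never decreases $F_f$ for $f\ne e$, and never increases $\sum_fF_f$.
\end{definition}

\begin{theorem}
\label{thm:search}
Let $L\ge2$ be an integer and $K=(L^2+1)L^4$. Let $F$ be a continuous substitutes map on $\RR^m$, and let $\Lambda\subset\RR$ be a known finite set. Suppose that $\norm{F(p^*)}\le m/K$ for some unknown $p^*\in\Lambda^m$.

Then $O(K^4\log(2|\Lambda|))$ rounds of $O(Km)$ evaluations of $F$ suffice to find points $a^0\le\dots\le a^L$ in $\Lambda^m$, and to mark at least $L/2$ of the boxes $[a^h,a^{h+1}]$, so that every marked box contains a point $p$ with $\norm{F(p)}\le166m/L$.
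\end{theorem}

\subsection{Properties of Substitutes Maps}

The {\em interpolation} of a map $G$ on $\ZZ^m$ is the map $z\mapsto\int_0^1G(\floor{z+\tau})\,d\tau$ on $\RR^m$. One value of it needs at most $m+1$ values of $G$. A point $p\in[a,b]$ is {\em stable} in this box if $F_e(p)>0$ implies $p_e=b_e$, and $F_e(p)<0$ implies $p_e=a_e$.

\begin{lemma}
\label{lem:subs}
Let $F$ be a substitutes map.
\begin{enumerate}
\item If $p\ge q$ on $S$ and $p\le q$ outside $S$, then $F_S(p)\le F_S(q)$.
\item When only $p_e$ changes, the total absolute change of the other coordinates of $F$ is at most the absolute change of $F_e$.
\item The interpolation of a substitutes map is a continuous substitutes map. Its $e$-th coordinate is $2$-Lipschitz in $z_e$.
\item If $F$ is continuous on $\RR^m$, then every bounded box has a stable point.
\end{enumerate}
\end{lemma}

\begin{proof}
Raising a coordinate in $S$, or lowering one outside $S$, cannot increase $F_S$. This gives Item 1, and Item 2 is immediate from the definition. Averages of substitutes maps are substitutes maps, and changing $z_e$ by $\delta$ changes $\floor{z+\tau}$ for a set of $\tau$ of measure at most $|\delta|$. This gives Item 3. For Item 4, apply Brouwer's theorem to the map that sends $p$ to the projection of $p+F(p)$ onto the box.
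\end{proof}

A small average of values of $F$ over one box need not indicate an equilibrium there. The next lemma shows that small averages over many consecutive boxes do.

\begin{lemma}
\label{lem:boxes}
Let $F$ be a continuous substitutes map, and let $b^0\le\dots\le b^L$. For $0\le i<L$, let $u^i$ be a convex combination of values of $F$ on $[b^i,b^{i+1}]$. Then every stable point $p$ of $[b^0,b^L]$ satisfies
$\norm{F(p)}\le\frac2L\big(m+\sum_i\norm{u^i}\big)$.
\end{lemma}

\begin{proof}
Let $P=\{e:F_e(p)>0\}$. For $q\in[b^i,b^{i+1}]$ put $S(q)=P\cup\{e:p_e>q_e\}$. By stability, $p_e\ge q_e$ and $F_e(p)\ge0$ for all $e\in S(q)$. Item 1 of Lemma~\ref{lem:subs} gives $F_P(p)\le F_{S(q)}(p)\le F_{S(q)}(q)$.

The set $S(q)$ differs from $S_i=P\cup\{e:p_e>b^{i+1}_e\}$ only within $T_i=\{e:b^i_e<p_e\le b^{i+1}_e\}$. Averaging over $q$, we get $F_P(p)\le u^i(S_i)+|T_i|$. The sets $T_i$ are disjoint, so $L\cdot F_P(p)\le\sum_i\norm{u^i}+m$. The negative coordinates of $F(p)$ are bounded symmetrically.
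\end{proof}

\subsection{The Search}

\paragraph{Quantiles and Chains.}
For each coordinate $e$ we keep a distribution $\mu_e$ on $\Lambda$ with full support. Cut $[0,4K^2]$ into consecutive intervals of lengths $4K^2\mu_e(v)$, for $v\in\Lambda$ in increasing order. Let $Q_e:\RR\to\Lambda$ be a nondecreasing function that equals $v$ in the interior of the interval of $v$, and put $Q(z)=(Q_e(z_e))_e$. Then $F\circ Q$ is a substitutes map. Let $\hat F$ be the interpolation of its restriction to $\ZZ^m$.

A {\em chain} is a sequence $z^0,\dots,z^K\in\RR^m$ with $z^0_e=0$ and $z^K_e=4K^2$ for all $e$. Its {\em spacings}, {\em deviations} and {\em residuals} are
\[
\ell^k=z^k-z^{k-1},\qquad x^k=\frac{\ell^k}{4K}-1\quad(1\le k\le K),\qquad
\rho^k=\hat F(z^k)+\ell^{k+1}-\ell^k\quad(1\le k<K).
\]
Note that $\sum_kx^k=0$. The chain is {\em good} if $|x^k_e|\le1/2$ for all $k$ and $e$, and $\sum_k\norm{\rho^k}\le4m$. For a good chain and $y\in(z^{k-1}_e,z^k_e]$, we write $x_e(y)=x^k_e$.

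\begin{framed}
\noindent{\bf Algorithm 2:} \Search$(F,\Lambda,L)$.
\begin{enumerate}
\item Let every $\mu_e$ be uniform on $\Lambda$.
\item Compute a good chain for the current distributions.
\item If $\sum_{e,k}(x^k_e)^2\le6m$, return the chain and the current map $Q$.
\item For all $e$ and $v$, multiply $\mu_e(v)$ by the average of $\exp(-x_e(y)/3)$ over the interval of $v$. Normalize each $\mu_e$, and go to Step 2.
\end{enumerate}
\end{framed}

\begin{lemma}
\label{lem:chain}
A good chain can be computed in $K^3$ rounds of $O(Km)$ evaluations of $F$.
\end{lemma}

\begin{proof}
Consider the simultaneous update $z^k\gets z^k+\rho^k/4$ for $1\le k<K$. The new value of $z^k_e$ is
\[
\tfrac14\big(2z^k_e+\hat F_e(z^k)+z^{k-1}_e+z^{k+1}_e\big),
\]
which is nondecreasing in all variables by Item 3 of Lemma~\ref{lem:subs}. The chain with entries $4Kk-k(K-k)/2$ has $\ell^{k+1}-\ell^k=1$, so its residuals are nonnegative. Likewise, the chain with entries $4Kk+k(K-k)/2$ has nonpositive residuals.

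Start from the first chain. By monotonicity the iterates increase and stay below the second chain, so the total increase of all variables is at most $mK^3/6$. Hence one of the first $K^3$ iterates satisfies $\sum_k\norm{\rho^k}\le m$. Each iteration takes one round.

In this iterate call $e$ {\em bad} if $\sum_k|\rho^k_e|>K$. There are at most $m/K$ bad coordinates. Every other coordinate has $\sum_k|\ell^{k+1}_e-\ell^k_e|\le2K$. Its spacings have mean $4K$, so $|x^k_e|\le1/2$. For each bad $e$, reset $z^k_e=4Kk$ for all $k$. The residuals of $e$ are then at most $1$ in absolute value. By Item 2 of Lemma~\ref{lem:subs}, the reset changes the other coordinates of each $\rho^k$ by at most $2$ in total. The total residual is now at most $m+3K\cdot m/K=4m$.
\end{proof}

The key property of a good chain is that, on average, it is not stretched around $p^*$.

\begin{lemma}
\label{lem:stretch}
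Let $y\in(0,4K^2)^m$ satisfy $Q(y)=p^*$. Every good chain has $\sum_ex_e(y_e)\le3m/(2K)$.
\end{lemma}

\begin{proof}
Since the spacings have mean $4K$, summation by parts gives
\[
\ell^k-4K=\sum_{j=1}^{K-1}\Big(\one[j\ge k]-\frac jK\Big)(\ell^j-\ell^{j+1}).
\]
Here $\ell^j-\ell^{j+1}=\hat F(z^j)-\rho^j$. Let $S_j=\{e:z^j_e\ge y_e\}$, and let $\bar S_j$ be its complement. If $y_e\in(z^{k-1}_e,z^k_e]$, then $j\ge k$ exactly when $e\in S_j$. Summing over $e$, we obtain
\begin{equation}
\label{eq:parts}
4K\sum_ex_e(y_e)\ \le\ 4m+\sum_{j=1}^{K-1}\Big[\Big(1-\frac jK\Big)\hat F_{S_j}(z^j)-\frac jK\,\hat F_{\bar S_j}(z^j)\Big].
\end{equation}

Let $T_j=\{e:|z^j_e-y_e|<1\}$. These sets are disjoint, because all spacings are at least $2K$. The vector $\hat F(z^j)$ is an average of values $F(q)$ with $q=Q(\floor{z^j+\tau})$. Every such $q$ satisfies $q\ge p^*$ on $S_j\setminus T_j$ and $q\le p^*$ on $\bar S_j\setminus T_j$. So there is a set $S$, differing from $S_j$ only within $T_j$, such that $q\ge p^*$ on $S$ and $q\le p^*$ outside $S$. Apply Item 1 of Lemma~\ref{lem:subs} to $S$ and to its complement. This gives
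\[
F_{S_j}(q)\le m/K+|T_j|\qquad\text{and}\qquad -F_{\bar S_j}(q)\le m/K+|T_j|.
\]
Thus the $j$-th bracket in \eqref{eq:parts} is at most $m/K+|T_j|$, and the right side is at most $6m$.
\end{proof}

\begin{lemma}
\label{lem:terminate}
\Search\ performs at most $2K\ln|\Lambda|$ updates.
\end{lemma}

\begin{proof}
Consider one update, and let $V_e=\frac1K\sum_k(x^k_e)^2$. Then $\sum_eV_e>6m/K$. For $|x|\le1/2$ we have
\[
(1+x)\exp(-x/3)\le(1+x)(1-x/3+x^2/9)\le1+2x/3-x^2/6 .
\]
So the total mass of $\mu_e$ before normalization is $\frac1K\sum_k(1+x^k_e)\exp(-x^k_e/3)\le\exp(-V_e/6)$.

Let $y_e$ maximize $x_e(\cdot)$ in the interior of the interval of $p^*_e$. The update increases $\ln\mu_e(p^*_e)$ by at least $V_e/6-x_e(y_e)/3$. By Lemma~\ref{lem:stretch}, it increases $\sum_e\ln\mu_e(p^*_e)$ by at least $m/K-m/(2K)=m/(2K)$. This sum starts at $-m\ln|\Lambda|$ and is never positive.
\end{proof}

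\begin{proof}[Proof of Theorem~\ref{thm:search}]
The round bound follows from Lemmas~\ref{lem:chain} and~\ref{lem:terminate}. For the returned chain, the Cauchy--Schwarz inequality gives $\sum_k\norm{x^k}\le m\sqrt{6K}$. Split $\{1,\dots,K\}$ into residue classes modulo $L^4$. One class $k_0<k_1<\dots<k_{L^2}$ satisfies
\[
\sum_i\norm{x^{k_i}}\le m\sqrt{6K}/L^4\le4m/L .
\]
For $0\le i<L^2$, define
\[
u^i=\frac1{L^4}\sum_{j=k_i}^{k_{i+1}-1}\hat F(z^j)
=\frac1{L^4}\Big(4K\,(x^{k_i}-x^{k_{i+1}})+\sum_{j=k_i}^{k_{i+1}-1}\rho^j\Big).
\]
Then $\sum_i\norm{u^i}\le8(L^2+1)\cdot4m/L+4m/L^4\le41Lm$.

Put $b^i=Q(z^{k_i}-1)$. Since $z^j-1\le\floor{z^j+\tau}\le z^{j+1}-1$, the vector $u^i$ is a convex combination of values of $F$ on $[b^i,b^{i+1}]$. Let $a^h=b^{hL}$. Compute the $u^i$ in one more round, and mark $[a^h,a^{h+1}]$ if $\sum_{hL\le i<(h+1)L}\norm{u^i}\le82m$. At least half of the boxes are marked. By Lemma~\ref{lem:boxes}, each marked box contains a point $p$ with $\norm{F(p)}\le166m/L$.
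\end{proof}

\section{Comparing Prices with Thresholds}
\label{sec:signs}

We now prove Lemma~\ref{lem:sign}. Fix its instance and thresholds, and put $K=(L^2+1)L^4$. Then $m\ge8K$.

\subsection{A Weak Pull towards the Thresholds}

Adding a constant to all prices does not change $\D(p)$. Item 1 of Lemma~\ref{lem:sign} alone could therefore be met by making all signs positive. To obtain Item 2, we pull each price towards its thresholds with a force $\eta=800/L\le1/4$. Let $\D_\eta(p)$ be the convex set of all vectors
\begin{equation}
\label{eq:pull}
u=d-\eta\,(\sigma_{e,1}+\sigma_{e,2})_{e\in E},
\end{equation}
where $d\in\D(p)$, $\sigma_{e,i}\in[-1,1]$, and $\sigma_{e,i}=\sgn(p_e-t_{e,i})$ whenever $p_e\ne t_{e,i}$. For $\theta>0$, inequality \eqref{eq:compare} also holds for $\D_\eta$, since $\sigma_{e,i}$ cannot decrease when $p_e$ strictly increases.

Say that $p'$ {\em respects $p$ outside $R$} if, for all $e,f\notin R$ and $i\in\{1,2\}$, each of the inequalities
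\[
p_e\ge p_f,\qquad w_e-p_e\ge w_f-p_f,\qquad p_e\ge t_{e,i},\qquad p_e\le t_{e,i}
\]
that holds for $p$ also holds for $p'$.

\begin{lemma}
\label{lem:respect}
\begin{enumerate}
\item If $p'$ respects $p$ outside $R$, then for every $u\in\D_\eta(p)$ there is $u'\in\D_\eta(p')$ with $\norm{u-u'}\le5|R|$.
\item $\D_\eta(p)\subseteq\D_\eta(\floor{p+\tau})$ for every $\tau\in[0,1)$.
\item Some integer vector $\bar p$ with $\poly(n)$-bit entries has $0\in\D_\eta(\bar p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, apply Item 3 of Lemma~\ref{lem:greedy} to every base used in $d$. This changes $d$ by at most $4|R|$. The values $\sigma_{e,i}$ can be kept outside $R$, so the pull changes by at most $4\eta|R|\le|R|$. Item 2 is the case $R=\emptyset$, because $w$ and the thresholds are integral.

For Item 3, note that $-\D_\eta(p)$ is the subdifferential of the convex function
\[
\max_X\,(w-p)(X)+\max_Y\,p(Y)+\eta\sum_{e,i}|p_e-t_{e,i}|,
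\]
where $X$ and $Y$ range over the bases of $M_1$ and $M_2$. Since a common base exists, the first two terms sum to at least $-nW$. So the function has a minimizer. Comparing with the value at $p=0$ bounds its entries by $\poly(n)\cdot(W+\max|t_{e,i}|)$. Round it down using Item 2.
\end{proof}

\subsection{A Small Set of Candidate Prices}

\begin{lemma}
\label{lem:short}
There is a set $\Lambda_0\subset\ZZ$, computable without queries, with $\log|\Lambda_0|=O(K\log^4n)$ and the following property. For some $p^\circ\in\Lambda_0^E$ and $u^\circ\in\D_\eta(p^\circ)$ we have $\norm{u^\circ}\le m/(2K)$.
\end{lemma}

The construction of $p^\circ$ is used only in the analysis. Take $\bar p$ from Lemma~\ref{lem:respect}, and add a vertex $o$ with $\bar p_o=0$. Form a multigraph on $E\cup\{o\}$ whose edges are triples $(e,f,c)$. For distinct $e,f\in E$ it has the edges $(e,f,0)$ and $(e,f,w_e-w_f)$. For each port it has the edge $(e,o,t_{e,i})$. The {\em slack} of $(e,f,c)$ is the integer $|\bar p_e-\bar p_f-c|$.

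For each integer $\theta$ between $0$ and the largest slack, let $G_\theta$ be the undirected graph of the edges of slack at most $\theta$. Distances in $G_\theta$ count edges. Give $o$ {\em mass} $m$, and give every other vertex mass $1$. Put $\kappa=\lceil\log(2m)\rceil$ and $D=40K\kappa^2$.

\begin{lemma}
\label{lem:ldd}
There is a set $R\subseteq E$ with $|R|\le m/(10K)$ such that, for every $\theta$, any two vertices in the same component of $G_\theta-R$ are at distance at most $D$ in $G_\theta$.
\end{lemma}

\begin{proof}
Let $\varphi=1/(20K\kappa)$, and start with $R=\emptyset$. While the distance condition fails, take the largest $\theta$ at which it fails, and a component with two vertices at distance more than $D$. Within this component, the balls of radius $D/2$ around the two vertices are disjoint. One of them has at most half of the mass of the component. Let $B_i$ be the ball of radius $i$ around its center, again within the component.

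Since $(1+\varphi)^{D/2}\ge2m$, there is an $i<D/2$ such that the mass of $B_{i+1}\setminus B_i$ is at most $\varphi$ times the mass of $B_i$. Add the nonempty set $B_{i+1}\setminus B_i$ to $R$, and charge each vertex of $B_i$ an amount $\varphi$ times its mass. The set $B_i$ is now a component of $G_\theta-R$.

The chosen $\theta$ never increases, so the component of a vertex in the current graph $G_\theta-R$ only shrinks. Its mass at least halves whenever the vertex is charged. Hence each vertex is charged at most $\kappa$ times, and the final mass of $R$ is at most $2m\varphi\kappa=m/(10K)$. In particular $o\notin R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Take $R$ from Lemma~\ref{lem:ldd}. The components of all the graphs $G_\theta-R$, together with the singletons outside $R$, form a laminar family of {\em clusters}. The largest cluster contains every vertex outside $R$. The {\em level} of a nonsingleton cluster is the least $\theta$ at which it is a component. The {\em center} of a singleton is its vertex. Any other cluster inherits the center of a child of largest mass, with ties broken in favor of $o$. Thus $o$ is the center of every cluster that contains it.

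For $e\in E\setminus R$, consider the smallest cluster that contains $e$ and has a center other than $e$. Let $\pi(e)$ be its center and $\theta_e$ its level. We need two properties of the sequence $e,\pi(e),\pi(\pi(e)),\dots$.
\begin{itemize}
\item It reaches $o$ within $\kappa$ steps. Indeed, the mass of the largest cluster centered at the current vertex at least doubles in each step.
\item If $e$ lies in a cluster of level $\theta$, the sequence stays in this cluster until it reaches its center. Every step $f\mapsto\pi(f)$ up to that point has $\theta_f\le\theta$.
\end{itemize}

There is a path of at most $D$ edges from $e$ to $\pi(e)$ in $G_{\theta_e}$. Summing along it gives
\[
\bar p_e-\bar p_{\pi(e)}=c_e+r_e ,
\]
where $c_e$ is a signed sum of at most $D$ edge constants and $r_e$ is an integer with $|r_e|\le D\theta_e$. Let $2^j$ be the largest power of two that is at most $\max\{1,\theta_e/(4\kappa)\}$. Round $r_e$ towards zero to a multiple $r'_e$ of $2^j$. Then $|r'_e-r_e|\le\theta_e/(4\kappa)$ and $|r'_e|/2^j\le8\kappa D$. Define
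\[
p^\circ_o=0,\qquad p^\circ_e=p^\circ_{\pi(e)}+c_e+r'_e\quad(e\in E\setminus R),\qquad p^\circ_e=0\quad(e\in R).
\]

Consider an edge $(e,f,c)$ of slack $s$ with $e,f\notin R$. Its ends lie in a cluster of level at most $s$. Following $\pi$ from both ends to the center of that cluster, we get
\[
\big|(p^\circ_e-p^\circ_f)-(\bar p_e-\bar p_f)\big|\le2\kappa\cdot\frac{s}{4\kappa}=\frac s2 .
\]
So $p^\circ_e-p^\circ_f-c$ has the same sign as $\bar p_e-\bar p_f-c$, including when $s=0$. Hence $p^\circ$ respects $\bar p$ outside $R$. Lemma~\ref{lem:respect} now gives $u^\circ\in\D_\eta(p^\circ)$ with $\norm{u^\circ}\le5|R|\le m/(2K)$.

Each $p^\circ_e$ is a sum of at most $(D+1)\kappa=O(K\log^3n)$ terms. Each term is a signed edge constant, or has the form $h2^j$ with integers $|h|\le8\kappa D$ and $0\le j\le\poly(n)$. These $\poly(n)$ possible terms are known in advance. Let $\Lambda_0$ be the set of all such sums.
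\end{proof}

\subsection{Breaking Ties and Concluding the Proof}

Theorem~\ref{thm:search} needs a single-valued map, whereas $\D_\eta(p)$ is a set when there are ties. We resolve the ties on a finer grid. Let $J=m+1$ and $N=3J$. For $z\in\ZZ^E$, let $X$ and $Y$ be the greedy bases at the prices $z/N$, with ties broken by a fixed order of $E$. Put
\[
F^0(z)=\tfrac12\Big(\one_X-\one_Y-\eta\sum_{i=1}^2\big(\sgn(z_e/N-t_{e,i})\big)_{e\in E}\Big).
\]
Then $2F^0(z)\in\D_\eta(z/N)$. By Item 1 of Lemma~\ref{lem:greedy} and the equality of the ranks, $F^0$ is a substitutes map. Let $F$ be its interpolation, which can be evaluated in one round. Define
\[
\Lambda=\big\{Nv+j:\ v\in\Lambda_0,\ j\in\tfrac1m\ZZ,\ |j|\le J\big\}.
\]
We call $v$ the {\em coarse part} of $Nv+j$. It is well defined because $2J<N$.

\begin{lemma}
\label{lem:ties}
\begin{enumerate}
\item Some $z^*\in\Lambda^E$ has $\norm{F(z^*)}\le m/K$.
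\item Let $a\le z\le b$, where $a,b\in\Lambda^E$ have coarse parts $\hat a,\hat b$. Then $2F(z)\in\D_\eta(p)$ for some $p\in[\hat a,\hat b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, take $p^\circ$ and $u^\circ$ from Lemma~\ref{lem:short}. Let $z$ be a stable point of $F$ in $[Np^\circ-J,Np^\circ+J]$. For some $i\in\{0,\dots,m\}$, no coordinate of $z-Np^\circ$ lies in the open interval $(i,i+1)$. Let $S=\{e:z_e-Np^\circ_e\ge i+1\}$. This set is unchanged if $z$ is replaced by $\floor{z+\tau}$ with $\tau\in[0,1)$.

Apply \eqref{eq:compare} for $\D_\eta$ with $\theta=(i+1)/N$, and average over $\tau$. This gives $2F_S(z)\le u^\circ(S)$. By stability, $F_S(z)$ is the sum of the positive coordinates of $F(z)$. The negative coordinates are bounded symmetrically, so $\norm{F(z)}\le\norm{u^\circ}\le m/(2K)$. Now round each coordinate of $z$ to a multiple of $1/m$. By Items 2 and 3 of Lemma~\ref{lem:subs}, this changes $F$ by at most $4\le m/(2K)$ in $\ell_1$ norm.

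For Item 2, there are $m+1$ integers $c$ with $J\le c<2J$. Choose one such that no $z_e$ lies in $(c,c+1)$ modulo $N$. Let $\psi(y)=\floor{(y+N-c-1)/N}$. This function is nondecreasing, and it maps each point of $\Lambda$ to its coarse part. So $p=\psi(z)$ lies in $[\hat a,\hat b]$. By the choice of $c$, we have $\psi(\floor{z+\tau})=p$ for all $\tau\in[0,1)$. Item 2 of Lemma~\ref{lem:respect} then gives $2F^0(\floor{z+\tau})\in\D_\eta(p)$. Average over $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
By Item 1 of Lemma~\ref{lem:ties}, Theorem~\ref{thm:search} applies to $F$ and $\Lambda$. The number of rounds is $O(K^4\cdot K\log^4n)=O(L^{30}\log^4n)$, and each round has $\poly(n)$ queries. Let $\hat a^0\le\dots\le\hat a^L$ be the coarse parts of the returned points.

Call $e$ {\em undecided} in box $h$ if $\hat a^h_e<\hat a^{h+1}_e$ and $[\hat a^h_e,\hat a^{h+1}_e]$ contains a threshold of $e$. A threshold lies in at most two such intervals, so each element is undecided in at most four boxes. Choose a marked box $h$ with at most $8m/L$ undecided elements, and output
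\[
s_{e,i}=\sgn(\hat a^h_e-t_{e,i}).
\]

By Theorem~\ref{thm:search} and Item 2 of Lemma~\ref{lem:ties}, there is $p\in[\hat a^h,\hat a^{h+1}]$ such that $\D_\eta(p)$ contains a vector of norm at most $332m/L$. Reset $p_e=\hat a^h_e$ for each undecided $e$. Now $\sgn(p_e-t_{e,i})=s_{e,i}$ for every port. By Item 1 of Lemma~\ref{lem:respect}, some $u\in\D_\eta(p)$ has $\norm u\le372m/L$.

Write $u$ as in \eqref{eq:pull}. Then $\norm d\le\norm u+2\eta m\le2000m/L$, so $p$ is a witness. The two ranks are equal, so $d(E)=0$, and therefore
\[
\Big|\sum_{e,i}\sigma_{e,i}\Big|\le\norm u/\eta\le m/2 .
\]
If $k$ ports have sign $1$, then $\sum_{e,i}\sigma_{e,i}\ge k-(2m-k)$. Hence $k\le5m/4$. The same argument applies to the sign $-1$.
\end{proof}

\appendix

\section{Matroid Tools}
\label{sec:tools}

The first three facts are classical; see \cite[Chapters 39--41]{Sch03} for background.

\begin{fact}
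\label{fact:max}
A base has maximum weight if and only if no single exchange increases its weight. Let $\emptyset=S_0\subset S_1\subset\dots\subset S_k$ be the upper level sets of the weights. The maximum bases of $M$ are exactly the bases of the matroid $\bigoplus_{j=1}^k(M|S_j)/S_{j-1}$.
\end{fact}

\begin{fact}
\label{fact:exchange}
Let $X$ be a base, and let $e_1,\dots,e_k\in X$ and $f_1,\dots,f_k\notin X$ be distinct. Suppose that $X-e_i+f_i$ is a base for all $i$, and that $X-e_i+f_j$ is not a base for any $i<j$. Then $(X\setminus\{e_1,\dots,e_k\})\cup\{f_1,\dots,f_k\}$ is a base.
\end{fact}

\begin{fact}[Edmonds]
\label{fact:edmonds}
The intersection of the independence polytopes of two matroids is the convex hull of the indicator vectors of their common independent sets.
\end{fact}

\begin{fact}[\cite{BT24}]
\label{fact:BT}
A largest common independent set of two matroids on $n$ elements can be found deterministically in $O(n^{2/3})$ rounds of $\poly(n)$ rank queries, or in $O(n^{5/6})$ rounds of $\poly(n)$ independence queries.
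\end{fact}

\begin{fact}[\cite{KUW88}]
\label{fact:KUW}
A base of a matroid on $n$ elements can be found deterministically in $O(\sqrt n)$ rounds of $\poly(n)$ independence queries.
\end{fact}

\end{document}
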